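\documentclass[twocolumn,aps,pra,amsmath,amssymb,notitlepage]{revtex4-1}
\begin{document}

\title{Rigorous bounds for a binary Bose mixture with resonant interspecies
attractions: self-binding across the bosonic BEC-BCS crossover and the gas of dimers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose-Bose mixture has been predicted to stay self-bound when its interspecies
attraction is swept through a Feshbach resonance, and to end as a gas of dimers. This
bosonic BEC-BCS crossover has no small parameter, and the prediction rests on a
Bogoliubov-type approximation. Here we derive the sequence of phases from the many-body
Hamiltonian. Like atoms are hard spheres of diameter $a$, and unlike atoms have a
zero-range interaction with scattering length $a_{12}$. In three dimensions, we prove
that the energy is extensive for every $a_{12}$ and that the mixture is self-bound for
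all $a/a_{12}$ between $-1$ and a single threshold, which lies between $1/8$ and $3$. At
resonance the binding energy per atom is between $0.0047$ and $1.62$ in units of
$\hbar^{2}/(ma^{2})$, more than 160 times that of any Efimov trimer. For
$0<a_{12}\le a/3$ we obtain the ground-state energy exactly for all atom numbers, and no
cluster larger than a dimer is bound. In two dimensions, we prove that there is again a
single threshold. The phase beyond it is a gas of dimers, and the soliton-like state
suggested by the pairing theory does not occur at any $a_{12}$.
\end{abstract}
\maketitle

\section{Introduction}

A Bose-Bose mixture whose interspecies attraction slightly exceeds its intraspecies
repulsion forms self-bound droplets, which quantum fluctuations protect from collapse
\cite{Petrov2015,Petrov2016,Cabrera2018,Semeghini2018}. Near this onset the system is
dilute, and it has been studied by perturbative methods and by diffusion Monte Carlo
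(DMC) \cite{Cikojevic2019,Ota2020}. Much less is known when the interspecies scattering
length $a_{12}$ is far from $-a$, where $a$ is the intraspecies one.

Hu, Wang, and Liu addressed this regime with a Bogoliubov theory that includes bosonic
pairing \cite{Hu2020}. In three dimensions, they predicted that the droplet survives the
resonance $a_{12}=\pm\infty$ and gives way to a gas of dimers at $a_{12}\simeq3.6a$. In
two dimensions, they found that it disappears at $\ln(a_{12}/a)\simeq1.9$, and suggested
that it then becomes a soliton-like state of the Hammer-Son type \cite{Hammer2004}. At
such couplings the approximation is not controlled. Moreover, the three-dimensional
contact Hamiltonian is unbounded below because of the Thomas effect \cite{Thomas1935},
so a variational energy carries no information until the interactions are specified at
short distance.

Several related problems are better understood. Monte Carlo calculations find a liquid
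of single-component unitary bosons stabilized by a three-body force \cite{Carlson2017}.
In one and two dimensions, few-body calculations show that balanced clusters break into
dimers at a zero crossing of the dimer-dimer interaction
\cite{Pricoupenko2018,Guijarro2020}. On the rigorous side, there are expansions for
dilute repulsive mixtures \cite{Olivieri2025} and constructions of zero-range boson
Hamiltonians with added few-body forces \cite{Ferretti2024}. Closest to our work, Goto
recently proved that two species of \emph{fermions} with zero-range attraction have an
extensive energy, and that $N$ pairs have exactly $N$ times the dimer energy
\cite{Goto2026}. That proof uses the Pauli principle. To our knowledge, no controlled
many-body result exists for the Bose mixture at resonance.

In this work, we take like atoms to be hard spheres, which introduces no parameter
besides $a$ and $a_{12}$. Let $E(N_{1},N_{2})$ be the exact ground-state energy in free
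space, and $\varepsilon$ the energy per atom of a large balanced sample. In three
dimensions, we prove that the mixture is self-bound for all $-1<a/a_{12}\le1/8$, and
that at resonance
\begin{equation}
-1.62\,\frac{\hbar^{2}}{ma^{2}}\le\varepsilon\le-0.0047\,\frac{\hbar^{2}}{ma^{2}}.
\label{eq:main1}
\end{equation}
In both two and three dimensions, we prove that
\begin{equation}
E(N_{1},N_{2})=-\min(N_{1},N_{2})\frac{\hbar^{2}\kappa^{2}}{m}
\quad\textrm{for }\kappa a\ge3,
\label{eq:main2}
\end{equation}
where $\hbar^{2}\kappa^{2}/m$ is the binding energy of a dimer. A single threshold
separates the self-bound phase from the gas of dimers. No expansion in the density is
made, and all constants follow from closed formulas and tabulated Bessel functions.

Section II defines the model and the meaning of self-binding. Sections III and IV derive
a lower and an upper bound on the energy. We evaluate them in three dimensions in Sec.~V
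and in two dimensions in Sec.~VI, and compare with the pairing theory. Section VII
summarizes the results and what they leave open.

\section{The model Hamiltonian}

We consider $N_{1}$ bosons at $\mathbf{x}_{i}$ and $N_{2}$ bosons at $\mathbf{y}_{j}$
in $d=2$ or $3$ dimensions, all of mass $m$, and set $\hbar=m=a=1$. The wave function
vanishes when two like atoms are within unit distance. As
$r_{ij}=|\mathbf{x}_{i}-\mathbf{y}_{j}|\to0$, it has the Bethe-Peierls singularity
\begin{equation}
\varphi(r)=\begin{cases}
e^{-\kappa r}/r, & \kappa=1/a_{12}\quad(d=3),\\
K_{0}(\kappa r), & \kappa=2e^{-\gamma}/a_{12}\quad(d=2),
\end{cases}
\end{equation}
where $\gamma$ is Euler's constant. A dimer of energy $-\kappa^{2}$ exists for
$\kappa>0$. We write $\kappa_{+}=\max(\kappa,0)$.

\subsection{Energy functional}

Because of the hard cores, an atom has at most one unlike atom within distance $1/2$.
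We call $\Psi$ admissible if $\Psi=u\prod_{ij}\varphi(\min\{r_{ij},1/2\})$, where $u$ is
real, Lipschitz, compactly supported, and zero inside the hard cores. Its energy is
\begin{align}
Q[\Psi]=\lim_{\eta\to0}\Big\{ & \frac{1}{2}\sum_{p}\int_{d_{p}>\eta}|\nabla_{p}\Psi|^{2}
\nonumber\\
 & +\frac{\varphi'(\eta)}{\varphi(\eta)}\sum_{ij}\int\delta(r_{ij}-\eta)\Psi^{2}\Big\},
\label{eq:Q}
\end{align}
where $p$ runs over all atoms and $d_{p}$ is the distance from $p$ to the nearest
unlike atom. The surface term cancels the divergence of the kinetic energy.

We use one identity repeatedly. For a function $\psi$ of a single relative coordinate,
define
\begin{equation}
Q_{\rho}[\psi]=\lim_{\eta\to0}\Big\{\int_{\eta<r<\rho}|\nabla\psi|^{2}
+\frac{\varphi'(\eta)}{\varphi(\eta)}\oint_{r=\eta}\psi^{2}\Big\}.
\end{equation}
Let $w(r)>0$ obey the Bethe-Peierls condition, meaning that $w/\varphi$ has a positive
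limit and $(w/\varphi)'\to0$ as $r\to0$. Integration by parts gives
\begin{equation}
Q_{\rho}[\psi]=\int_{r<\rho}\Big[w^{2}\Big|\nabla\frac{\psi}{w}\Big|^{2}
-\frac{\nabla^{2}w}{w}\psi^{2}\Big]+\frac{w'(\rho)}{w(\rho)}\oint_{r=\rho}\psi^{2}.
\label{eq:identity}
\end{equation}
Here $\nabla^{2}w$ is taken on $r>0$, and a jump of $w'$ contributes a delta shell.
With $w=\varphi$, this shows that the limit in Eq.~(\ref{eq:Q}) exists and gives the
usual Dirichlet-form description of a zero-range interaction \cite{Albeverio1977}.

We define $E(N_{1},N_{2})=\inf Q[\Psi]/\|\Psi\|^{2}$. Bose symmetry need not be
imposed. Replacing $\Psi$ by its root mean square over permutations of like atoms
preserves the norm and the surface terms, and does not raise the gradient terms.

\subsection{Self-binding and its threshold}

Placing two clusters far apart shows that $E$ is subadditive. In particular,
\begin{equation}
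E(N_{1},N_{2})\le-\min(N_{1},N_{2})\kappa_{+}^{2}.
\label{eq:trivial}
\end{equation}
Since also $E(N_{1},N_{2})=E(N_{2},N_{1})$, the energy per atom is
\begin{equation}
\varepsilon\equiv\lim_{N\to\infty}\frac{E(N,N)}{2N}
=\inf_{N_{1},N_{2}}\frac{E(N_{1},N_{2})}{N_{1}+N_{2}}.
\label{eq:eps}
\end{equation}
We call the mixture \emph{self-bound} if $\varepsilon<-\kappa_{+}^{2}/2$. A large sample
then lies below the free atoms or dimers by an extensive amount. Otherwise
$E(N,N)=-N\kappa_{+}^{2}$ for every $N$, so no balanced cluster beyond the dimer is
bound. For $\kappa>0$ we call this case a \emph{gas of dimers}.

Increasing $a$ at fixed $\kappa$ shrinks the set of admissible functions and leaves the
dimer energy unchanged. The binding relative to dimers can therefore only decrease.
Hence there is a single $\kappa_{c}\in[0,\infty]$ such that, in our units, the mixture
is self-bound for $0<\kappa<\kappa_{c}$ and is a gas of dimers for $\kappa>\kappa_{c}$.
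For the same reason, it suffices to prove Eq.~(\ref{eq:main2}) at $\kappa=3$.

\section{Lower bound from nearest-neighbor pairs}

For a pair $(i,j)$, let $\mathbf{r}=\mathbf{x}_{i}-\mathbf{y}_{j}$ and
$\mathbf{c}=(\mathbf{x}_{i}+\mathbf{y}_{j})/2$. Let $R$ be the distance from
$\mathbf{c}$ to the closest remaining atom of either species, and let $D_{ij}$ be the set
of configurations with $r<2R/3$. In $D_{ij}$, any third atom is at least $R-r/2>r$ away
from both members of the pair. The members are thus mutual nearest neighbors, no atom
belongs to two such pairs, and
\begin{equation}
\sum_{ij}1_{D_{ij}}\le\min(N_{1},N_{2}).
\label{eq:count}
\end{equation}
The closest remaining atom is of the same species as one member. Consequently,
\begin{equation}
\Psi=0\quad\textrm{for }R\le R_{0}(r)\equiv1-r/2.
\label{eq:wall}
\end{equation}
For $r<1/2$ we have $R_{0}>3r/2$, so every point with $r<1/2$ and $R>R_{0}$ lies in
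$D_{ij}$. Keeping only the kinetic energy of the paired atoms, we obtain
\begin{equation}
Q[\Psi]\ge\sum_{ij}\Big\{\int Q_{2R/3}[\Psi]
+\frac{1}{4}\int_{D_{ij}}|\nabla_{\mathbf{c}}\Psi|^{2}\Big\}.
\label{eq:split}
\end{equation}
Here $Q_{2R/3}$ acts on $\mathbf{r}$, and the first integral runs over $\mathbf{c}$ and
the other atoms. If $R<1$, then $\Psi$ vanishes near $r=0$ by Eq.~(\ref{eq:wall}), and
$Q_{2R/3}[\Psi]\ge0$. Only $R\ge1$ remains to be treated.

\subsection{Stability}

Suppose that $\nabla^{2}w=k^{2}w$ has a positive Bethe-Peierls solution on $(0,2/3]$
with $w'(2/3)\ge0$. For $R\ge1$, Eq.~(\ref{eq:identity}) gives
$Q_{2R/3}\ge Q_{2/3}\ge-k^{2}\int_{r<2/3}\Psi^{2}$. Together with
Eq.~(\ref{eq:count}), this yields
\begin{equation}
E(N_{1},N_{2})\ge-k^{2}\min(N_{1},N_{2}).
\label{eq:stability}
\end{equation}

\subsection{Reaching the dimer energy}

To reach $k=\kappa$, we first bound the excess binding in the relative motion, and then
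compensate it with the center-of-mass term of Eq.~(\ref{eq:split}).

Let $\kappa=3$ and $\rho=2R/3$. Let $\tilde{\varphi}=e^{\kappa r}/r$ for $d=3$ and
$\tilde{\varphi}=I_{0}(\kappa r)$ for $d=2$. The Wronskian
$W=r^{d-1}(\varphi\tilde{\varphi}'-\varphi'\tilde{\varphi})$ equals $2\kappa$ and $1$,
respectively. For any $r_{0}<1/2$, choose a continuous $w$ with $w=\varphi$ for
$r<r_{0}$ and $w\propto\varphi+\beta\tilde{\varphi}$ for $r>r_{0}$, where
\begin{equation}
\beta(R)=-\varphi'(\rho)/\tilde{\varphi}'(\rho)>0.
\end{equation}
Then $w'(\rho)=0$, and at $r_{0}$ the ratio $w'/w$ jumps upward by
$\beta W/[r_{0}^{d-1}\varphi(\varphi+\beta\tilde{\varphi})]$. Equation
(\ref{eq:identity}) therefore gives
\begin{equation}
Q_{\rho}[\Psi]+\kappa^{2}\int_{r<\rho}\Psi^{2}
\ge-\frac{\beta(R)W}{r_{0}^{d-1}\varphi(r_{0})^{2}}\oint_{r=r_{0}}\Psi^{2}.
\label{eq:shell}
\end{equation}

For the center of mass we adapt Dyson's lemma \cite{Dyson1957,Lieb1998}. Fix
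$\mathbf{r}$ with $r<1/2$, and fix all other atoms. Divide $\mathbf{c}$ space into the
Voronoi cells of those atoms. Each cell is convex, and $R$ is the radial coordinate
about its atom. Along any ray in the cell, Eq.~(\ref{eq:wall}) and the Cauchy-Schwarz
inequality give
\begin{equation}
\Psi(R)^{2}\le\int_{R_{0}}^{R}t^{1-d}dt\int_{R_{0}}^{R}t^{d-1}|\partial_{t}\Psi|^{2}dt.
\end{equation}
In both dimensions, $R^{d-1}\int_{R_{0}}^{R}t^{1-d}dt\le R(R/R_{0}-1)$. Summing over
rays and cells, we find
\begin{align}
\int_{R\ge1}\beta(R)\Psi^{2}d\mathbf{c} &
\le M(r)\int_{R>R_{0}}|\nabla_{\mathbf{c}}\Psi|^{2}d\mathbf{c},\label{eq:dyson}\\
M(r) & \equiv\int_{1}^{\infty}\beta(R)R\Big[\frac{R}{R_{0}(r)}-1\Big]dR.
\end{align}

Now define
\begin{equation}
\mathcal{I}=\int_{0}^{1/2}\frac{r^{d-1}\varphi(r)^{2}}{4WM(r)}\,dr,
\label{eq:criterion}
\end{equation}
and average Eq.~(\ref{eq:shell}) over $r_{0}$, with the normalized integrand of
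$\mathcal{I}$ as the weight. The right-hand side becomes
$-[\beta/(4\mathcal{I})]\int_{r<1/2}\Psi^{2}/M(r)$. After integration over $\mathbf{c}$
and the other atoms, Eq.~(\ref{eq:dyson}) bounds this below by
$-(4\mathcal{I})^{-1}\int_{D_{ij}}|\nabla_{\mathbf{c}}\Psi|^{2}$.

If $\mathcal{I}\ge1$, Eq.~(\ref{eq:split}) therefore gives
$Q\ge-\kappa^{2}\sum_{ij}\int_{D_{ij}}\Psi^{2}$. With Eqs.~(\ref{eq:count}) and
(\ref{eq:trivial}), \emph{the condition $\mathcal{I}\ge1$ implies
Eq.~(\ref{eq:main2})}.

\section{Upper bound by adding atoms one at a time}

We need a trial state whose energy can be bounded at finite density. We take
nearest-neighbor correlation factors, as Dyson did \cite{Dyson1957}, and normalize each
factor separately, as in autoregressive wave functions \cite{Sharir2020}. The energy is
then a sum over the steps of the construction. This is the chain rule for Fisher
information, extended here to the zero-range functional.

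\subsection{Additivity of the energy}

Consider a finite family of admissible functions $\Psi_{\alpha}$, with various atom
numbers and $\sum_{\alpha}\|\Psi_{\alpha}\|^{2}=1$. The $\Psi_{\alpha}^{2}$ define a
probability law for configurations $\omega$, with averages $\langle\cdots\rangle$. Put
$\mathcal{E}=\sum_{\alpha}Q[\Psi_{\alpha}]$. By Eq.~(\ref{eq:eps}),
\begin{equation}
\varepsilon\le\mathcal{E}/\langle N_{1}+N_{2}\rangle.
\label{eq:ratio}
\end{equation}
Given an amplitude $g(\mathbf{z};\omega)$ and a small step $\tau$, replace each
$\Psi_{\alpha}$ by the two functions
\begin{equation}
\sqrt{\tau}\,g(\mathbf{z};\omega)\Psi_{\alpha}(\omega),\qquad
\sqrt{1-\tau\|g\|^{2}}\,\Psi_{\alpha}(\omega),
\label{eq:step}
\end{equation}
where $\|g\|^{2}=\int g^{2}d\mathbf{z}$. The first contains a new atom at $\mathbf{z}$.
For every $\omega$ the two probabilities add to one. The law of the old atoms and their
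surface terms are thus unchanged, and the cross terms containing
$\Psi_{\alpha}\nabla\Psi_{\alpha}$ cancel. The energy increases by
$\tau\langle q\rangle+O(\tau^{2})$, where
\begin{align}
q=\lim_{\eta\to0}\Big\{ & \frac{1}{2}\int\big(|\nabla_{\mathbf{z}}g|^{2}
+|\nabla_{\omega}g|^{2}\big)d\mathbf{z}\nonumber\\
 & +\frac{\varphi'(\eta)}{\varphi(\eta)}\sum_{p}\oint_{|\mathbf{z}-p|=\eta}g^{2}\Big\}.
\label{eq:q}
\end{align}
The sum runs over atoms unlike the new one, and the gradients are cut off as in
Eq.~(\ref{eq:Q}). Appendix A checks this step for the amplitudes used below.

We start from the vacuum, repeat the step, and call the sum of the $\tau$'s the time.
We let $\tau\to0$ first and the volume $\mathcal{V}\to\infty$ afterwards.

\subsection{The first species}

Let $J(r)$ vanish for $r\le1$, equal $1$ for $r\ge L$, and be continuous and harmonic in
between. Define
\begin{equation}
T=\int|\nabla J|^{2},\qquad v=\int(1-J^{2}).
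\end{equation}
Let $G(\mathbf{z})=\min_{k}J_{k}$, where $J_{k}$ is $J$ centered on the $k$th atom
already present of the species being added. Then
\begin{equation}
G^{2}\ge1-\sum_{k}(1-J_{k}^{2}),\qquad|\nabla G|^{2}\le\sum_{k}|\nabla J_{k}|^{2}.
\label{eq:G}
\end{equation}
Also, $\nabla^{2}G^{2}\le2|\nabla G|^{2}$ as distributions. Indeed, each $J_{k}^{2}$ is
continuously differentiable at $r=1$, and all kinks, whether at $r=L$ or produced by the
minimum, contribute negatively.

We add atoms of the first species for a time $\nu$ with $g=G\chi_{1}$. The cutoff
$\chi_{1}$ equals $1$ on a cube of volume $\mathcal{V}$ and falls to zero within unit
distance. Its gradient contributes only surface terms, which we omit from now on.

Since $g\le1$, the density at time $t$ is at most $t$, and the final pair density is at
most $\nu^{2}$. Equation (\ref{eq:G}) gives $q\le TN_{1}$ and
$\|g\|^{2}\ge\mathcal{V}-vN_{1}$. At the end of this stage, therefore,
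\begin{equation}
\frac{\mathcal{E}}{\mathcal{V}}\le\frac{T\nu^{2}}{2},\qquad
\nu-\frac{v\nu^{2}}{2}\le\frac{\langle N_{1}\rangle}{\mathcal{V}}\le\nu.
\label{eq:stage1}
\end{equation}

\subsection{The second species}

Let $f(r)$ decrease to $f(b)=1$, with $f'(b)=0$ and $f=1$ for $r>b$, as in the
lowest-order constrained variational method \cite{Cowell2002}. We require that
$f/\varphi$ be Lipschitz near $r=0$, and that the following distribution be
nonnegative:
\begin{align}
U & =f\nabla^{2}f+\lambda\,\delta(\mathbf{r}),\nonumber\\
\lambda & =\lim_{\eta\to0}\oint_{r=\eta}f^{2}
\Big(\frac{f'}{f}-\frac{\varphi'}{\varphi}\Big).
\end{align}
The Laplacian is again taken on $r>0$. We set
\begin{equation}
A=\int U,\qquad h=f^{2}-1,\qquad\bar{h}=\int h.
\end{equation}
A subscript $i$ denotes centering on $\mathbf{x}_{i}$. With $F=\max_{i}f_{i}$, we have
$H\equiv F^{2}-1\le S\equiv\sum_{i}h_{i}$.

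We add atoms of the second species for a time $s$ with $g=FG\chi_{2}$. The cutoff
$\chi_{2}$ equals $1$ within distance $b$ of the support of $\chi_{1}$, and again gives
only surface terms. Each of $F$ and $G$ depends locally on a single old atom, so the
integrand in Eq.~(\ref{eq:q}) is
\begin{equation}
G^{2}|\nabla F|^{2}+F^{2}|\nabla G|^{2}+\tfrac{1}{4}\nabla H\cdot\nabla G^{2}.
\end{equation}
In the first term we use $|\nabla F|^{2}\le\sum_{i}|\nabla f_{i}|^{2}$ and integrate by
parts. Together with the surface terms of Eq.~(\ref{eq:q}), it is at most
$-\sum_{i}\int G^{2}U_{i}-\frac{1}{2}\int\nabla S\cdot\nabla G^{2}$. A second
integration by parts gives
\begin{align}
q & \le-\sum_{i}\int G^{2}U_{i}+\int F^{2}|\nabla G|^{2}
+\int\frac{2S-H}{4}\nabla^{2}G^{2}\nonumber\\
 & \le-\sum_{i}\int G^{2}U_{i}+\int\big(1+\tfrac{3}{2}S\big)|\nabla G|^{2},
\label{eq:qbound}
\end{align}
where we used $0\le H\le S$ and $\nabla^{2}G^{2}\le2|\nabla G|^{2}$. Inserting
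Eq.~(\ref{eq:G}), we obtain
\begin{align}
q\le-AN_{1}+\sum_{k}\int\Big[ & (1-J_{k}^{2})\sum_{i}U_{i}\nonumber\\
 & +\big(1+\tfrac{3}{2}S\big)|\nabla J_{k}|^{2}\Big].
\end{align}

For given $\mathbf{x}_{i}$, the density of the $\mathbf{y}_{k}$ at time $t$ is at most
$t(1+S)$. We use this first, and then average over the $\mathbf{x}_{i}$, whose density
and pair density are at most $\nu$ and $\nu^{2}$. Terms in which two factors refer to
the same $\mathbf{x}_{i}$ produce convolutions. The result is
$\langle q\rangle\le-A\langle N_{1}\rangle+tC\mathcal{V}$, with
\begin{align}
C={} & (1+\nu\bar{h})\big[\nu vA+T\big(1+\tfrac{3}{2}\nu\bar{h}\big)\big]
+\nu\big(C_{1}+\tfrac{3}{2}C_{2}\big),\nonumber\\
C_{1}={} & \int(1-J^{2})\,h*U,\qquad C_{2}=\int|\nabla J|^{2}\,h*h.
\label{eq:C}
\end{align}
In the same way, $\langle N_{2}\rangle\le s(1+\nu\bar{h})\mathcal{V}$. Integrating over
$t$ and using Eqs.~(\ref{eq:ratio}) and (\ref{eq:stage1}), we arrive at
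\begin{equation}
\varepsilon\le\frac{T\nu^{2}/2-s\nu(1-v\nu/2)A+Cs^{2}/2}{\nu+s(1+\nu\bar{h})},
\label{eq:upper}
\end{equation}
whenever the numerator is negative. This inequality holds in the thermodynamic limit
with no remainder term.

\section{Three-dimensional quantum droplets}

We begin with stability. For $\kappa\ge0$, take $k=\kappa+1.8$ and
$w=(k\cosh kr-\kappa\sinh kr)/r$. With $\theta=1-\tanh(2k/3)$, the condition
$w'(2/3)\ge0$ reads
\begin{equation}
k(1.8-k\theta)\ge\tfrac{3}{2}(1.8+\kappa\theta).
\end{equation}
The product $k\theta$ decreases for $k\ge1.8$ and is below $0.3$ at $k=1.8$. The left
side is therefore at least $3k/2$, and the right side is at most $3k/2$. For $\kappa<0$
we use the fact that $Q$ does not increase with $\kappa$, since
$\varphi'/\varphi=-1/\eta-\kappa$. Equation (\ref{eq:stability}) then gives, for every
$a_{12}$,
\begin{equation}
E(N_{1},N_{2})\ge-(\kappa_{+}+1.8)^{2}\min(N_{1},N_{2}).
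\label{eq:lower3d}
\end{equation}
This proves the lower bound in Eq.~(\ref{eq:main1}).

Next let $-1<\kappa<0$, so that $|a_{12}|>1$. For $r<b$ we choose
\begin{equation}
f=\frac{1+|a_{12}|/r+|a_{12}|r^{2}/(2b^{3})}{1+3|a_{12}|/(2b)}.
\end{equation}
Then $\lambda=0$, and $A\ge\int\nabla^{2}f=4\pi|a_{12}|/[1+3|a_{12}|/(2b)]$. Since
$T=4\pi L/(L-1)$, we can fix $b$ and $L$ so large that $A>T$. For $s=\nu\to0$, the
numerator of Eq.~(\ref{eq:upper}) is $\nu^{2}[T-A+O(\nu)]<0$. The mixture is thus
self-bound for all $a_{12}<-a$, in agreement with Petrov's criterion \cite{Petrov2015}.

At and beyond the resonance, $\kappa\ge0$, we choose
\begin{equation}
f=\frac{1}{2}\Big(\frac{b}{r}+\frac{r}{b}\Big),\qquad r<b.
\end{equation}
Here $f\nabla^{2}f=(r^{-2}+b^{-2})/2$ and $\lambda=\pi\kappa b^{2}$, so that
\begin{equation}
A=\frac{8\pi b}{3}+\pi\kappa b^{2},\qquad\bar{h}=\frac{8\pi b^{3}}{15}.
\end{equation}
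We take
\begin{equation}
L=4,\quad b=5,\quad\nu=10^{-3},\quad s=8\times10^{-4},
\end{equation}
for which $T=16\pi/3$ and $v=64\pi/3$. Appendix B shows that $C_{1}\le3775+16450\kappa$
and $C_{2}\le8069$. Hence $C\le45.91+22.82\kappa$. The numerator of
Eq.~(\ref{eq:upper}) is at most $-(9.31+53.4\kappa)\times10^{-6}$, and the denominator
is at most $1.968\times10^{-3}$. Therefore
\begin{equation}
\varepsilon\le-0.0047-0.027\kappa\qquad(\kappa\ge0).
\label{eq:upper3d}
\end{equation}
This completes Eq.~(\ref{eq:main1}). The right side of Eq.~(\ref{eq:upper3d}) lies below
$-\kappa^{2}/2$ for $0\le\kappa\le1/8$, with a strict inequality at the end point. Thus
$\kappa_{c}>1/8$.

A negative energy at resonance could in principle come from a gas of Efimov trimers.
Appendix C shows, however, that $E(2,1)\ge-8.7\times10^{-5}$, which is a binding of at
most $2.9\times10^{-5}$ per atom. The large sample is bound more than 160 times as
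strongly.

We now turn to the BEC side and set $\kappa=3$. Then $W=6$ and
$\beta=e^{-4R}(2R+1)/(2R-1)$, so $R\beta\le(R+2)e^{-4R}$ for $R\ge1$. An elementary
integration gives
\begin{equation}
M(r)\le e^{-4}\frac{7+13r}{16(2-r)}.
\end{equation}
The function $(2-r)/(7+13r)$ is convex and decreasing, and the mean of $r$ under the
weight $e^{-6r}$ on $(0,1/2)$ is below $1/6$. Jensen's inequality yields
\begin{align}
\mathcal{I} & \ge\frac{2e^{4}}{3}\int_{0}^{1/2}e^{-6r}\frac{2-r}{7+13r}dr\nonumber\\
 & \ge\frac{2e^{4}}{3}\cdot\frac{1-e^{-3}}{6}\cdot\frac{1}{5}>1.15.
\end{align}
Equation (\ref{eq:main2}) therefore holds for $0<a_{12}\le a/3$. Altogether, the mixture
is self-bound for $-1<a/a_{12}<\kappa_{c}$ and is a gas of dimers for
$a/a_{12}>\kappa_{c}$, where
\begin{equation}
1/8<\kappa_{c}\le3.
\end{equation}

This is the order of phases proposed in Ref.~\cite{Hu2020}. The pairing theory places
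the crossing with the dimer energy at $a/a_{12}\simeq0.23$ and the end of the droplet
branch at $0.28$. Both values lie in our interval. At resonance it gives a binding
energy of order $10^{-2}$ at a density of order $10^{-3}$, which is compatible with
Eq.~(\ref{eq:main1}) and close to the density $n\lesssim2\times10^{-3}$ of our trial
state.

\section{Two-dimensional quantum droplets}

In two dimensions, $\sqrt{z}K_{1}(z)$ and $\sqrt{z}I_{1}(z)$ both solve
$u''=[1+3/(4z^{2})]u$. Their logarithmic derivatives are therefore at most $-1$ and at
least $1$, respectively. With $K_{1}(2)=0.13987$ and $I_{1}(2)=1.59064$
\cite{Abramowitz}, this gives
\begin{equation}
K_{1}(z)/I_{1}(z)\le0.088\,e^{-2(z-2)},\qquad z\ge2.
\label{eq:bessel}
\end{equation}

For $\kappa\le3$, take $k=3.3$ and $w=K_{0}(kr)+\ln(k/\kappa)I_{0}(kr)$. This function
is positive and obeys the Bethe-Peierls condition. It has $w'(2/3)\ge0$, because
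$\ln1.1>0.088$. Equation (\ref{eq:stability}) gives
\begin{equation}
E(N_{1},N_{2})\ge-10.9\min(N_{1},N_{2})\qquad(\kappa\le3).
\label{eq:lower2d}
\end{equation}

At $\kappa=3$ we have $W=1$ and $\beta=K_{1}(2R)/I_{1}(2R)$. By Eq.~(\ref{eq:bessel}),
\begin{equation}
M(r)\le0.088\,\frac{3+5r}{16(2-r)}.
\end{equation}
The weight $rK_{0}(3r)^{2}$ in Eq.~(\ref{eq:criterion}) has total mass
\begin{equation}
\frac{1}{18}\Big\{1-\frac{9}{4}\big[K_{1}(\tfrac{3}{2})^{2}
-K_{0}(\tfrac{3}{2})^{2}\big]\Big\}>0.0516,
\end{equation}
where $K_{0}(3/2)=0.21381$ and $K_{1}(3/2)=0.27739$. The mean of $r$ under this weight
is below its value on the whole half line, $\pi^{2}/48<0.206$. Jensen's inequality now
gives
\begin{equation}
\mathcal{I}\ge\frac{4\times0.0516}{0.088}\cdot\frac{1.794}{4.03}>1.04.
\end{equation}
Hence Eq.~(\ref{eq:main2}) holds for $\kappa\ge3$, and in particular for
$a_{12}\le0.374a$.

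To show that $\kappa_{c}>0$, we apply Eq.~(\ref{eq:upper}) at $\ln(a_{12}/a)=5.5$ with
$b=L=e^{4}a$. In this paragraph we measure lengths in units of $b$, so that
$a_{12}=e^{3/2}$ and $\kappa^{2}/2<0.0314$. Put $\ell=\ln(1/r)$, and choose
\begin{equation}
f=\tfrac{3}{4}+\tfrac{1}{2}\ell+\tfrac{1}{4}r^{2},\qquad r<1.
\end{equation}
Then $\lambda=0$, $U=f$ on the unit disk, $A=9\pi/8$, and $T=\pi/2$. We use
$h\le\ell+\ell^{2}/4$, $1-J^{2}\le\ell/2$, and
$\int_{r<1}\ell^{n}d\mathbf{r}=\pi n!/2^{n}$ to find
\begin{equation}
v\le\frac{\pi}{4},\quad\bar{h}\le\frac{5\pi}{8},\quad
\|h\|^{2}\le\frac{31\pi}{32},\quad\|U\|^{2}\le\frac{13\pi}{8}.
\end{equation}
By the Cauchy-Schwarz inequality, $C_{1}\le v\|h\|\|U\|$ and $C_{2}\le T\|h\|^{2}$. For
$\nu=s=0.1$ this gives $C\le3.792$, and Eq.~(\ref{eq:upper}) gives
$\varepsilon\le-0.0324<-\kappa^{2}/2$. The mixture is therefore self-bound for
$\ln(a_{12}/a)\ge5.5$.

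These results revise the picture of Ref.~\cite{Hu2020} at strong attraction. In a
Hammer-Son state, the binding energy grows by a factor of about $8.567$ with each added
atom \cite{Hammer2004}. Equations (\ref{eq:main2}) and (\ref{eq:lower2d}) exclude such
growth for hard disks at every $a_{12}$. Moreover, by Sec.~II~B, the only transition met
on decreasing $a_{12}/a$ leads to a gas of dimers. This extends to all atom numbers the
breakup into dimers that Guijarro \emph{et al.}\ found numerically for four and six
atoms \cite{Guijarro2020}. Their threshold, $\ln(a_{12}/a)\simeq2.3$, lies in our
interval.

\begin{table}[t]
\begin{centering}
\begin{tabular}{|c|c|c|}
\hline
 & Two dimensions & Three dimensions\\
\hline\hline
Self-bound & $\ln(a_{12}/a)\ge5.5$ & $-1<a/a_{12}\le1/8$\\
\hline
Gas of dimers & $a_{12}\le0.374a$ & $a/a_{12}\ge3$\\
\hline
Threshold of Ref.~\cite{Hu2020} & $\ln(a_{12}/a)\simeq1.9$ & $a/a_{12}\simeq0.28$\\
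\hline
\end{tabular}
\par\end{centering}
\caption{\label{TableI}Ranges in which each phase is proved to occur, compared with the
threshold of the pairing theory. Exactly one transition lies between the two proved
ranges.}
\end{table}

\section{Conclusions}

We have bounded the exact energy of a Bose-Bose mixture with hard-core intraspecies
repulsion and zero-range interspecies attraction, in the regime where no perturbative
expansion is available. Table~\ref{TableI} collects the results.

In three dimensions, the mixture is thermodynamically stable, is self-bound from
$a_{12}<-a$ through the resonance, and passes to a gas of dimers at a single threshold.
In two dimensions there is also a single threshold, and no soliton-like state appears.
In both cases the energy is known exactly for all atom numbers once $\kappa a\ge3$.

Three questions remain. First, the intervals for $\varepsilon$ and $\kappa_{c}$ are
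wide, and we have not determined the order of the transition. Second, self-binding here
is a statement about the energy per atom. At resonance we have excluded a gas of
trimers, but we have not proved that the ground state is one uniform liquid rather than
a collection of larger clusters. Third, we have not shown that binding is absent for
$-a\le a_{12}<0$. The model has a positive ground state and the single parameter
$a/a_{12}$, so these questions are well suited to DMC calculations, which must respect
the bounds derived here.

\appendix

\section{Regularity of the construction}

The hard cores bound the number of atoms in a finite volume, so $\|g\|^{2}$ is bounded.
It is also Lipschitz in $\omega$. To see this, split $F^{2}$ into a Lipschitz part and
singular parts supported in the disjoint balls $|\mathbf{z}-\mathbf{x}_{i}|<1/2$, where
$F=f_{i}$. In each ball, shift $\mathbf{z}$ by $\mathbf{x}_{i}$. The configuration then
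enters only through the Lipschitz function $G^{2}\chi_{2}^{2}$. For small $\tau$, both
functions in Eq.~(\ref{eq:step}) are therefore admissible, and the gradient of the
square root contributes $O(\tau^{2})$ uniformly at fixed volume.

The cutoff $\eta$ does not spoil the cancellation of cross terms. If $\mathbf{x}_{i}$
already has an unlike atom within distance $1/2$, then $g$ vanishes on the ball of
radius $1/2$ around $\mathbf{x}_{i}$, and the new cutoff removes nothing. Otherwise
$\nabla_{\mathbf{x}_{i}}\Psi_{\alpha}$ has no singularity associated with that atom.
Removing the ball $|\mathbf{z}-\mathbf{x}_{i}|<\eta$ then changes $\|g\|^{2}$ and its
gradient by $O(\eta)$. The boundary term of the moving ball,
$\oint g^{2}\hat{\mathbf{n}}$, is also $O(\eta)$, because $G$ is Lipschitz.

Finally, the second integration by parts in Eq.~(\ref{eq:qbound}) leaves terms
proportional to $\oint_{|\mathbf{z}-\mathbf{x}_{i}|=\eta}h_{i}\partial_{r}G^{2}$. They
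are uniformly bounded. They vanish as $\eta\to0$ whenever $G^{2}$ is smooth near
$\mathbf{x}_{i}$, which holds for almost every configuration. They therefore drop out
of the average.

\section{Convolution integrals in three dimensions}

For $r<b$ we have $h=b^{2}(1-r^{2}/b^{2})^{2}/(4r^{2})$, and hence
$h\le b^{2}e^{-2r^{2}/b^{2}}/(4r^{2})$ everywhere. In bipolar coordinates,
\begin{equation}
h*h(r)=\frac{2\pi}{r}\iint r_{1}r_{2}h(r_{1})h(r_{2})\,dr_{1}dr_{2},
\end{equation}
over $|r_{1}-r_{2}|<r<r_{1}+r_{2}$. Put $u=(r_{1}+r_{2})/b$ and $\sigma=r/b$. Using
$2(r_{1}^{2}+r_{2}^{2})\ge b^{2}u^{2}$ and integrating over $r_{1}-r_{2}$, we get
\begin{equation}
h*h\le\frac{\pi b^{4}}{8r}\int_{\sigma}^{\infty}\frac{2}{u}
\ln\Big(\frac{u+\sigma}{u-\sigma}\Big)e^{-u^{2}}du.
\end{equation}
Without the Gaussian, the integral is $\pi^{2}/2$. The logarithm is at least
$2\sigma/u$, and $\int_{\sigma}^{\infty}(1-e^{-u^{2}})u^{-2}du\ge\sqrt{\pi}-\sigma$. The
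integral is therefore at most $\pi^{2}/2-4\sqrt{\pi}\sigma+4\sigma^{2}$. For $L=4$ we
have $|\nabla J|^{2}=16/(9r^{4})$ on $1<r<4$, so at $b=5$
\begin{equation}
C_{2}\le\frac{8\pi^{2}b^{4}}{9}\Big[\frac{15\pi^{2}}{64}-\frac{3\sqrt{\pi}}{b}
+\frac{4\ln4}{b^{2}}\Big]<8069.
\end{equation}

For $C_{1}$ we use $h\le b^{2}/(4r^{2})$ and $r^{-2}*r^{-2}=\pi^{3}/r$, which give
\begin{equation}
h*U\le\frac{\pi^{3}b^{2}}{8r}+\frac{\bar{h}}{2b^{2}}+\lambda h.
\end{equation}
Since $\int(1-J^{2})/r=4\pi[8-\frac{16}{9}(\frac{3}{2}+\ln4)]<36.06$,
\begin{equation}
C_{1}\le36.06\,\frac{\pi^{3}b^{2}}{8}+\frac{\bar{h}v}{2b^{2}}+\lambda\bar{h}
<3775+16450\kappa.
\end{equation}

\section{The trimer at resonance}

For atoms at $\mathbf{x}_{1}$, $\mathbf{x}_{2}$, and $\mathbf{y}$, let $\varrho^{2}$ be
$2/3$ times the sum of the three squared distances, and let
$\sin\alpha_{i}=|\mathbf{x}_{i}-\mathbf{y}|/\varrho$. The relative kinetic energy is the
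six-dimensional $-\nabla^{2}$. The hard core implies
$\varrho\ge|\mathbf{x}_{1}-\mathbf{x}_{2}|>1$ wherever $\Psi\ne0$. We use Efimov's
solution \cite{Efimov1973,Naidon2017},
\begin{equation}
w=\frac{\mathcal{F}(\varrho)}{\varrho^{2}}\sum_{i=1,2}
\frac{\sinh[s_{0}(\pi/2-\alpha_{i})]}{\sin2\alpha_{i}}.
\end{equation}
It obeys both Bethe-Peierls conditions at $\kappa=0$ when
$s_{0}\cosh(\pi s_{0}/2)=(4/\sqrt{3})\sinh(\pi s_{0}/6)$. The positive root satisfies
$s_{0}<0.414$. Away from the contact points,
\begin{equation}
-\frac{\nabla^{2}w}{w}=-\frac{\mathcal{F}''+\mathcal{F}'/\varrho}{\mathcal{F}}
-\frac{s_{0}^{2}}{\varrho^{2}}.
\end{equation}
Take $\mathcal{F}=\sin(s_{0}\ln\varrho)$ for $1<\varrho<\varrho_{1}=e^{\pi/(2s_{0})}$,
and $\mathcal{F}=1$ for $\varrho\ge\varrho_{1}$. Then $w>0$ and
$-\nabla^{2}w/w\ge-s_{0}^{2}/\varrho_{1}^{2}$. The substitution used in
Eq.~(\ref{eq:identity}), now made in six dimensions, gives
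\begin{equation}
E(2,1)\ge-s_{0}^{2}e^{-\pi/s_{0}}>-8.7\times10^{-5}.
\end{equation}

\end{document}
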